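\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ol}{\overline}
\newcommand{\wE}{\widehat E}

\title{Planar neofields of order $3$ modulo $4$ are fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture going back to work of Hughes in 1955 asserts that every finite planar neofield is a field. Equivalently, no finite projective plane has Lenz--Barlotti class I.4. We prove the conjecture for all orders $n\equiv3\pmod4$. Thus a projective plane of such an order with an abelian collineation group of order $(n-1)^2$ is Desarguesian, and in particular $n$ is a prime power. The proof combines a Jacobian identity in a group algebra of characteristic $2$ with Poisson summation for the Jacobi sums of the plane. The conjecture remains open for orders congruent to $0$ or $1$ modulo $4$.
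\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Dembowski and Piper~\cite{DP} showed that an abelian collineation group of order greater than $\frac12(n^2+n+1)$, acting on a projective plane of order $n$, belongs to one of eight types (a)--(h). The plane is conjectured to be Desarguesian unless the group has order $n^2$; see \cite{GJsurvey} and \cite[Section~4]{EM}. A group of type (g) has order $(n-1)^2$ and fixes a triangle. The planes admitting such a group are the finite planes of Lenz--Barlotti class at least I.4. They are coordinatized by the \emph{planar neofields} of Paige~\cite{Paige} and Hughes~\cite{Hughes}, in which multiplication is associative and both distributive laws hold, but addition need not be associative. The only known finite examples are fields.

Recently, Low and Schmidt~\cite{LS} proved that planes with an abelian group of type (f), which has order $n(n-1)$, are Desarguesian. Such a group contains a subgroup of order $n$, which becomes the additive group of the field. A group of type (g) has order prime to $n$, so the additive group has to be constructed.

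In this paper we construct it whenever $n\equiv3\pmod4$. The plane is encoded by an abelian group $X$ of order $n-1$ and a permutation $\theta$ that plays the role of $x\mapsto1-x$. Let $\varphi$ be the quadratic character of $X$. We prove the \emph{sign relation}
\begin{equation}\label{eq:sign}
 \varphi\Bigl(\theta(y)\,\theta\bigl(\theta(x)/\theta(y)\bigr)\Bigr)
 =-\varphi\bigl(y\,\theta(x/y)\bigr)
 \qquad(x,y\in X\setminus\{1\},\ x\ne y).
\end{equation}
It says that the identity $(1-y)-(1-x)=-(y-x)$ holds up to a square factor. The argument has three steps.
\begin{itemize}
\item[(1)] The graph of $\theta$ is a unit of $\F_2[X\times X]$, and its inverse can be written down. The Jacobian of a unit and its inverse vanishes. In Section~\ref{sec:coset} we read off \eqref{eq:sign} from this identity when $x/y$ and $\theta(x)/\theta(y)$ are both nonsquares.
\item[(2)] Poisson summation over the subgroup of squares turns this partial result into equations among Jacobi sums, whose properties are collected in Section~\ref{sec:jacobi}. A threefold symmetry lets us solve these equations up to signs. A congruence modulo $4$ then determines the signs and gives \eqref{eq:sign} in full.
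\item[(3)] By \eqref{eq:sign}, the group generated by $X$ and $\theta$ preserves a tournament up to reversal. It is therefore solvable, and its minimal normal subgroup is the additive group we need.
\end{itemize}
Steps (2) and (3) are carried out in Section~\ref{sec:proofs}. We use the odd order theorem, but not the classification of finite simple groups or any computer calculation.

\subsection{Main results}

We begin with the relevant kind of difference set, in the terminology of Ghinelli and Jungnickel~\cite{GJ03}.

\begin{definition}\label{def:neo}
Let $G$ be an abelian group of order $(n-1)^2$, and let $U_1,U_2,U_3$ be subgroups of order $n-1$ with pairwise trivial intersections. A subset $D\subset G$ of size $n-2$ is an \emph{abelian neo-difference set of order $n$} if the quotients $d/d'$ of distinct elements of $D$ run exactly once through $G\setminus(U_1\cup U_2\cup U_3)$.
\end{definition}

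The \emph{classical} example, for a prime power $n$, is
\[
 \{(x,1-x):x\in\F_n\setminus\{0,1\}\}\subset\F_n^\times\times\F_n^\times,
\]
where the three subgroups are the two factors and the diagonal.

\begin{theorem}\label{thm:neo}
Let $D$ be an abelian neo-difference set of order $n\equiv3\pmod4$. Then $n$ is a prime power, and some isomorphism $G\to\F_n^\times\times\F_n^\times$ carries a translate of $D$ to the classical example.
\end{theorem}

\begin{theorem}\label{thm:plane}
A projective plane of order $n\equiv3\pmod4$ with an abelian collineation group of order $(n-1)^2$ is Desarguesian.
\end{theorem}

\begin{corollary}\label{cor:lb}
No projective plane of order $n\equiv3\pmod4$ has Lenz--Barlotti class I.4. Every planar neofield of order $n\equiv3\pmod4$ is a field.
\end{corollary}

\subsection{Remarks on earlier work and on the remaining orders}

Earlier results on type (g) restrict the order $n$ or the structure of the group. Hughes~\cite{Hughes} proved a multiplier theorem, and Kantor and Pankin~\cite{KP} proved that multiplication in a finite planar neofield is commutative. An even order must be $2$, $4$ or a multiple of $8$; see \cite{Kantor,GJ03}. Ghinelli and Jungnickel~\cite{GJ07} showed that an order divisible by $3$ is $3$ or a multiple of $9$. As far as we know, the plane had not been shown to be Desarguesian for any infinite set of prime power orders, and the prime power assertion of Theorem~\ref{thm:neo} is also new.

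Several of our tools are standard. The symmetries in Lemma~\ref{lem:theta} are known, and the product argument used to prove them goes back to Paige; see \cite{Paige,GJ03}. Summing a Fourier transform identity over a subgroup and its annihilator, and then applying a symmetry, is a technique used for finite quantum dilogarithms by Appleby, Flammia and Kopp~\cite[Sections 3 and 5]{AFK}. Applying the odd order theorem to the automorphism group of a tournament is familiar from the classification of arc-transitive tournaments~\cite{Berggren}.

We do not prove the conjecture for all orders. If $n$ is even, then $X$ has no quadratic character. If $n\equiv1\pmod4$, then the squares form a subgroup of even order, and the Fourier inversion modulo $4$ in Step (2) is not available.

\subsection{Notational conventions}

Throughout, $n\equiv3\pmod4$ and $m=n-1$. The abelian group $X$ has order $m$ and is written multiplicatively. Since $m\equiv2\pmod4$, it has a unique involution, denoted by $-1$, and the product of all its elements is $-1$. We have $X=\{\pm1\}\times X_0$, where the subgroup $X_0$ of squares has odd order. The character $\varphi$ has kernel $X_0$, so $\varphi(-1)=-1$. We set $N=X\cup\{0\}$, with $0\cdot x=0$ and $\varphi(0)=0$.

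A subset of a group is identified with the sum of its elements in the group ring, and $D^{(-1)}=\{d^{-1}:d\in D\}$. The letters $r,s,t$ denote complex characters of $X$. We write $\delta(s)=1$ if $s$ is trivial and $\delta(s)=0$ otherwise.

\section{Translation between planes, difference sets and the map $\theta$}\label{sec:translation}

Let $D$ be as in Definition~\ref{def:neo}. Then $G=U_1\times U_2$, and $U_3$ is the graph of an isomorphism between the factors. We may therefore assume that
\[
 G=X\times X,\qquad U_1=X\times\{1\},\qquad U_2=\{1\}\times X,\qquad U_3=\{(x,x):x\in X\}.
\]
The defining property of $D$ is the identity
\begin{equation}\label{eq:DD}
 DD^{(-1)}=n+G-U_1-U_2-U_3\qquad\text{in }\Z[G].
\end{equation}
Each coordinate is injective on $D$ and so omits exactly one value. After translating $D$, we have
\begin{equation}\label{eq:graph}
 D=\{(x,\theta(x)):x\in X\setminus\{1\}\}
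\end{equation}
for a permutation $\theta$ of $X\setminus\{1\}$. We extend $\theta$ to $N$ by setting $\theta(0)=1$ and $\theta(1)=0$.

Call $(u,w)\in G$ \emph{generic} if it lies in none of the $U_i$. For generic $(u,w)$ there is a unique pair of distinct elements $x,y\in X\setminus\{1\}$ with
\begin{equation}\label{eq:chord}
 u=x/y,\qquad w=\theta(x)/\theta(y),
\end{equation}
and every such pair arises in this way.

The following description of the plane is known~\cite{DP,GJ03}. We include the derivation to fix coordinates.

\begin{proposition}\label{prop:plane}
Let $\Pi$ be a projective plane of order $n\ge7$ with an abelian collineation group $G$ of order $(n-1)^2$. Then $G$ contains a neo-difference set \eqref{eq:graph} such that $\Pi$ is the completion of the affine plane on $N\times N$ with lines
\[
 x=c,\quad y=c\quad(c\in N),\qquad y=cx,\quad y=c\,\theta(x/c')\quad(c,c'\in X).
\]
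\end{proposition}

\begin{proof}
We have $|G|>\frac12(n^2+n+1)$, and (g) is the only type in the Dembowski--Piper theorem~\cite{DP} with this group order. Thus $G$ fixes the vertices of a triangle, and it acts regularly both on the points off the sides and on the lines missing the vertices. Identify the points off the sides with $G$.

The lines through the $i$-th vertex, other than the sides, become the cosets of a subgroup $U_i$ of order $n-1$. The lines missing the vertices become the translates of a set $D$ of size $n-2$. Since two points lie on exactly one line, $D$ is a neo-difference set. Normalize it as in \eqref{eq:graph}.

Take the side through the first two vertices as the line at infinity, and label the other two sides $x=0$ and $y=0$. The translate $(c',c)D$ has no point with $x=c'$ and none with $y=c$. The corresponding line must therefore meet these two lines at $(c',0)$ and $(0,c)$, so its equation is $y=c\,\theta(x/c')$.
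\end{proof}

\begin{lemma}\label{lem:theta}
The permutation $\theta$ is an involution, and
\begin{equation}\label{eq:inversion}
 \theta(1/x)=-\theta(x)/x\qquad(x\in X).
\end{equation}
As $x$ runs through $X\setminus\{1\}$, the quotient $\theta(x)/x$ runs through $X\setminus\{-1\}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:inversion} is trivial at $1$, so fix $u\ne1$. As $y$ runs through $X\setminus\{1,1/u\}$, the quotient $\theta(uy)/\theta(y)$ runs through $X\setminus\{1,u\}$. The product of the numerators is $-1/\theta(u)$, that of the denominators is $-1/\theta(1/u)$, and that of the quotients is $-1/u$. This gives \eqref{eq:inversion}.

Hence $D$ is stable under $\sigma_1(x,y)=(1/x,-y/x)$. The same argument with the coordinates exchanged shows that $D$ is stable under $\sigma_2(x,y)=(-x/y,1/y)$. Since $\sigma_1\sigma_2\sigma_1(x,y)=(y,x)$, the map $\theta$ is an involution.

The $m-1$ quotients $\theta(x)/x$ are distinct because no quotient of distinct elements of $D$ lies in $U_3$. None equals $-1$, since that would give $\theta(1/x)=1$.
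\end{proof}

Define $F\colon X\to\{0,\pm1\}$ by $F(x)=\varphi(\theta(x))$. It vanishes only at $x=1$, and \eqref{eq:inversion} gives
\begin{equation}\label{eq:Finv}
 F(1/x)=-\varphi(x)F(x).
\end{equation}
Define the \emph{defect} $E\colon G\to\{0,\pm2\}$ by
\[
 E(u,w)=\begin{cases}
 \varphi\bigl(y\,\theta(y)\bigr)+F(u)F(w)&\text{if $(u,w)$ is generic, with $y$ as in \eqref{eq:chord}},\\
 0&\text{otherwise}.
 \end{cases}
\]
The sign relation \eqref{eq:sign} is equivalent to $E=0$.

\section{The sign relation on one coset of the squares}\label{sec:coset}

We first prove the sign relation on one of the four cosets of $X_0\times X_0$ in $G$.

\begin{theorem}\label{thm:coset}
If $\varphi(u)=\varphi(w)=-1$, then $E(u,w)=0$.
\end{theorem}

\begin{proof}
Let $U_3'=\{(x,-x):x\in X\}$. By \eqref{eq:graph} and Lemma~\ref{lem:theta},
\[
 DU_1=G-U_1,\qquad DU_2=G-U_2,\qquad DU_3'=G-U_3.
\]
Add these three equations to \eqref{eq:DD} and reduce modulo $2$. We find that $D$ is a unit of $\F_2[G]$, with inverse
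\begin{equation}\label{eq:inverse}
 D^{-1}=D^{(-1)}+U_1+U_2+U_3'.
\end{equation}

For $g=(g_1,g_2)\in G$, define $\xi_1(g),\xi_2(g)\in\F_2$ by $\varphi(g_i)=(-1)^{\xi_i(g)}$. Each $\xi_i$ is a homomorphism, so the linear map $\partial_i\colon g\mapsto\xi_i(g)g$ is a derivation of $\F_2[G]$. Put
\[
 \{P,Q\}=\partial_1P\,\partial_2Q-\partial_2P\,\partial_1Q.
\]
On group elements, $\{g,g'\}=\omega(g,g')\,gg'$, where $\omega(g,g')=\xi_1(g)\xi_2(g')-\xi_2(g)\xi_1(g')$ is bilinear and alternating. Since $\partial_i(D^{-1})=-D^{-2}\partial_iD$ and the ring is commutative,
\begin{equation}\label{eq:jacobian}
 \{D,D^{-1}\}=0.
\end{equation}

Let $h=(u,w)$ with $\varphi(u)=\varphi(w)=-1$. We may assume that $h$ is generic. We compute the coefficient of $h$ in \eqref{eq:jacobian}. A factorization $h=dg$ with $d=(d_1,d_2)\in D$ contributes
\[
 \omega(d,g)=\omega(d,h)=\xi_1(d)+\xi_2(d),
\]
which we record as the sign $\varphi(d_1d_2)$. Each of the four sets in \eqref{eq:inverse} gives exactly one factorization:
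\[
\begin{array}{l|l|l}
 \text{set containing }g & d & \varphi(d_1d_2)\\ \hline
 D^{(-1)} & (uy,\,w\theta(y)),\ \text{with $y$ as in \eqref{eq:chord}} & \varphi(y\,\theta(y))\\
 U_1 & (\theta(w),\,w) & -F(w)\\
 U_2 & (u,\,\theta(u)) & -F(u)\\
 U_3' & \text{the element with } d_2/d_1=-w/u & -1
\end{array}
\]
By \eqref{eq:jacobian}, the product of the four signs is $1$. Hence $\varphi(y\,\theta(y))=-F(u)F(w)$.
\end{proof}

\section{Jacobi sums of a neo-difference set}\label{sec:jacobi}

For characters $s,t$ of $X$, define
\[
 J(s,t)=\sum_{x\in X\setminus\{1\}}s(x)\,t(\theta(x)),\qquad
 K(s)=J(s,\varphi)=\sum_{x\in X}F(x)s(x).
\]
Applying the character $(s,t)$ to \eqref{eq:DD} gives
\begin{equation}\label{eq:modulus}
 |J(s,t)|^2=n\qquad\text{if $s$, $t$ and $st$ are nontrivial}.
\end{equation}
Write $K(s)=A(s)+B(s)$, where $A(s)$ is the sum of $F(x)s(x)$ over the squares and $B(s)$ is the sum over the nonsquares. Finally, put
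\[
 \wE(s,t)=\sum_{(u,w)\in G}E(u,w)s(u)t(w).
\]
We need four elementary lemmas about these sums.

\begin{lemma}\label{lem:symmetry}
For $rst=1$, the quantity $S(s,t,r)=r(-1)J(s,t)$ is symmetric in its three arguments.
\end{lemma}

\begin{proof}
The substitution $x\mapsto\theta(x)$ gives $J(s,t)=J(t,s)$. By \eqref{eq:inversion}, the substitution $x\mapsto1/x$ gives
\begin{equation}\label{eq:Jsym}
 J(s,t)=t(-1)J(r,t).
\end{equation}
Since $r(-1)t(-1)=s(-1)$, this says that $S(s,t,r)=S(r,t,s)$.
\end{proof}

\begin{lemma}\label{lem:AB}
For every $s$ we have $K(\varphi s)=A(s)-B(s)=-\ol{K(s)}$. Thus $A(s)$ is purely imaginary and $B(s)$ is real. If $s\notin\{1,\varphi\}$, then $B(s)^2-A(s)^2=n$, and $B(s)/2$ is a nonzero algebraic integer.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:Finv}. Let $s\notin\{1,\varphi\}$. Then $B(s)^2-A(s)^2=|K(s)|^2=n$ by \eqref{eq:modulus}. The character $s$ is nontrivial on $X_0$, so it sums to zero over the nonsquares. Therefore
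\[
 \frac{B(s)}2=\sum_{\varphi(x)=-1}\frac{F(x)+1}{2}\,s(x)
\]
is an algebraic integer.

If $B(s)=0$, then $A(s)^2=-n$, so $\Q(\sqrt{-n})$ lies in the $m$-th cyclotomic field. Since $n$ is not a square, some prime $p$ divides $n$ to an odd power, and $p$ ramifies in $\Q(\sqrt{-n})$. This is impossible because $p\nmid m$.
\end{proof}

\begin{lemma}\label{lem:Ehat}
For all $s,t$,
\[
 \wE(s,t)=J(s,t)\ol{J(\varphi s,\varphi t)}+K(s)K(t)-m\,\delta(st).
\]
In particular, $\wE(t,s)=\wE(s,t)$ and $\wE(\varphi s,\varphi t)=\ol{\wE(s,t)}$.
\end{lemma}

\begin{proof}
We have
\[
 J(s,t)\ol{J(\varphi s,\varphi t)}
 =\sum_{x,y\in X\setminus\{1\}}\varphi\bigl(y\,\theta(y)\bigr)\,s(x/y)\,t\bigl(\theta(x)/\theta(y)\bigr).
\]
The terms with $x\ne y$ correspond to the generic elements of $G$. The terms with $x=y$ add up to $-\varphi(-1)=1$, by the last part of Lemma~\ref{lem:theta}. In
\[
 K(s)K(t)=\sum_{u,w}F(u)F(w)s(u)t(w),
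\]
the only nonzero nongeneric terms have $u=w\ne1$, and these add up to $m\,\delta(st)-1$. Adding the two expressions gives the formula. The two symmetries follow from Lemmas~\ref{lem:symmetry} and~\ref{lem:AB}.
\end{proof}

Call the pair $(s,t)$ \emph{regular} if none of $s$, $t$, $st$ lies in $\{1,\varphi\}$. Regularity is unaffected by multiplying $s$ or $t$ by $\varphi$.

\begin{lemma}\label{lem:boundary}
If $(s,t)$ is not regular, then $\wE(s,t)=0$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:Ehat}. First let $t=1$. We have $J(s,1)=m\,\delta(s)-1$, $\ol{J(\varphi s,\varphi)}=-K(s)$ and $K(1)=-1$, so
\[
 \wE(s,1)=-m\,\delta(s)\bigl(K(s)+1\bigr)=0.
\]
By the two symmetries of $\wE$, this settles all cases in which $s$ or $t$ lies in $\{1,\varphi\}$. Assume now that neither does.

If $st=1$, then Lemma~\ref{lem:theta} gives $J(s,t)=-s(-1)$ and $J(\varphi s,\varphi t)=s(-1)$. Also $K(s)K(t)=|K(s)|^2=n$. Hence $\wE(s,t)=-1+n-m=0$.

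If $st=\varphi$, then $(\varphi s,\varphi t)=(\bar t,\bar s)$, so $\ol{J(\varphi s,\varphi t)}=J(s,t)$. By \eqref{eq:Jsym}, $J(s,t)=t(-1)K(t)$, and likewise $J(s,t)=s(-1)K(s)$. Hence $J(s,t)^2=-K(s)K(t)$, and again $\wE(s,t)=0$.
\end{proof}

\section{Proof of the sign relation and of the main results}\label{sec:proofs}

We now extend Theorem~\ref{thm:coset} to the other three cosets, and then construct the field.

\begin{theorem}\label{thm:sign}
The defect $E$ vanishes identically. Equivalently, \eqref{eq:sign} holds.
\end{theorem}

\begin{proof}
For signs $\alpha,\beta$, let $\wE_{\alpha\beta}(s,t)$ be the sum of $E(u,w)s(u)t(w)$ over the coset on which $\varphi(u)=\alpha$ and $\varphi(w)=\beta$. The annihilator of $X_0\times X_0$ is $\{1,\varphi\}\times\{1,\varphi\}$, so
\begin{equation}\label{eq:poisson}
 4\,\wE_{\alpha\beta}(s,t)=\wE(s,t)+\alpha\,\wE(\varphi s,t)+\beta\,\wE(s,\varphi t)+\alpha\beta\,\wE(\varphi s,\varphi t).
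\end{equation}
By Lemma~\ref{lem:boundary}, all four coset sums vanish when $(s,t)$ is not regular.

\smallskip
\noindent\emph{Factoring the coset sums.}
Let $(s_1,s_2)$ be regular, and put $s_3=\ol{s_1s_2}$. Write $K_i,A_i,B_i$ for $K(s_i),A(s_i),B(s_i)$, and set
\[
 z_0=S(s_1,s_2,s_3),\quad z_1=S(s_1,\varphi s_2,\varphi s_3),\quad
 z_2=S(\varphi s_1,s_2,\varphi s_3),\quad z_3=S(\varphi s_1,\varphi s_2,s_3).
\]
These four numbers have absolute value $\sqrt n$ by \eqref{eq:modulus}. Put $p_k=-z_0\ol{z_k}$ for $k=1,2,3$. Choose a complex square root $Y_1$ of $p_2p_3/p_1$, and set $Y_2=p_3/Y_1$ and $Y_3=p_2/Y_1$. Then $|Y_i|^2=n$, and for $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:Y}
 z_0\ol{z_k}=-Y_iY_j,\qquad
 z_i\ol{z_j}=\tfrac1n\,p_j\ol{p_i}=Y_i\ol{Y_j}.
\end{equation}
The other choice of square root negates all three $Y_i$.

Lemmas~\ref{lem:symmetry}--\ref{lem:Ehat} and \eqref{eq:Y} give
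\begin{align*}
 \wE(s_i,s_j)&=z_0\ol{z_k}+K_iK_j=K_iK_j-Y_iY_j,\\
 \wE(s_i,\varphi s_j)&=z_i\ol{z_j}-K_i\ol{K_j}=-K_i\ol{K_j}+Y_i\ol{Y_j}.
\end{align*}
The values $\wE(\varphi s_i,\varphi s_j)$ and $\wE(\varphi s_i,s_j)$ are the respective complex conjugates. Write $Y_i=A_i'+B_i'$, with $A_i'$ purely imaginary and $B_i'$ real. The four formulas then say that, for $\mu,\nu\in\{0,1\}$,
\[
 \wE(\varphi^\mu s_i,\varphi^\nu s_j)
 =\bigl(A_i+(-1)^\mu B_i\bigr)\bigl(A_j+(-1)^\nu B_j\bigr)
 -\bigl(A_i'+(-1)^\mu B_i'\bigr)\bigl(A_j'+(-1)^\nu B_j'\bigr).
\]
Substituting in \eqref{eq:poisson}, we obtain, for all $i\ne j$,
\begin{align}
 \wE_{--}(s_i,s_j)&=B_iB_j-B_i'B_j',\label{eq:mm}\\
 \wE_{+-}(s_i,s_j)&=A_iB_j-A_i'B_j'.\label{eq:pm}
\end{align}

\smallskip
\noindent\emph{Solving up to signs.}
By Theorem~\ref{thm:coset}, the left side of \eqref{eq:mm} is zero. Thus $B_i'B_j'=B_iB_j$ for all three pairs $\{i,j\}$. These products are nonzero by Lemma~\ref{lem:AB}, so
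\[
 (B_1')^2=\frac{(B_1'B_2')(B_1'B_3')}{B_2'B_3'}=B_1^2.
\]
After negating all three $Y_i$ if necessary, we have $B_i'=B_i$ for $i=1,2,3$. Then $(A_i')^2=(B_i')^2-n=A_i^2$, so $A_i'=\pm A_i$. Now \eqref{eq:pm} becomes
\begin{equation}\label{eq:twovalues}
 \wE_{+-}(s_i,s_j)=(A_i-A_i')B_j\in\{0,\ 2A_iB_j\}.
\end{equation}

\smallskip
\noindent\emph{Determining the signs.}
By \eqref{eq:twovalues} and Lemma~\ref{lem:AB}, the number $\wE_{+-}(s,t)/4$ is an algebraic integer for every regular pair $(s,t)$. It is zero for every other pair. Let $\varphi(u)=1$ and $\varphi(w)=-1$. Since $X=\{\pm1\}\times X_0$, Fourier inversion on this coset reads
\[
 |X_0|^2E(u,w)=\sum_{s(-1)=t(-1)=1}\wE_{+-}(s,t)\,\ol{s(u)t(w)}.
\]
Hence the integer $|X_0|^2E(u,w)$ is divisible by $4$. Since $|X_0|$ is odd and $E(u,w)\in\{0,\pm2\}$, we conclude that $E(u,w)=0$.

Thus $\wE_{+-}$ vanishes identically. As $B_j\ne0$, equation \eqref{eq:twovalues} gives $A_i'=A_i$, and so $Y_i=K_i$ for each $i$. Therefore $\wE(s_1,s_2)=K_1K_2-Y_1Y_2=0$ for every regular pair. Together with Lemma~\ref{lem:boundary}, this shows that $\wE=0$, and hence $E=0$.
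\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neo}]
We construct an addition that makes $N$ a field in which $\theta(x)=1-x$. For distinct $x,y\in N$, define $T(x,y)\in\{\pm1\}$ by
\[
 T(x,y)=\varphi\bigl(y\,\theta(x/y)\bigr)\quad(y\ne0),\qquad T(x,0)=-\varphi(x).
\]
In particular, $T(0,y)=\varphi(y)$ and $T(x,1)=\varphi(\theta(x))$. We claim that, for $c\in X$,
\begin{equation}\label{eq:T}
 T(y,x)=-T(x,y),\qquad T(cx,cy)=\varphi(c)T(x,y),\qquad T(\theta(x),\theta(y))=-T(x,y).
\end{equation}
The first identity follows from \eqref{eq:Finv}, and the second is immediate. For $x,y\notin\{0,1\}$, the third is Theorem~\ref{thm:sign}. For $y=1$, it holds because $T(\theta(x),0)=-\varphi(\theta(x))$. The remaining cases follow from this one by antisymmetry and because $\theta$ is an involution.

Let $\Gamma$ be the group of permutations of $N$ generated by $\theta$ and the maps $x\mapsto cx$ for $c\in X$. By \eqref{eq:T}, the elements preserving $T$ form a subgroup $\Gamma^+$ of index $2$. An involution in $\Gamma^+$ would exchange two points $x,y$, giving $T(x,y)=T(y,x)$. Hence $\Gamma^+$ has odd order. Groups of odd order are solvable~\cite{FT}, so $\Gamma$ is solvable.

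The group $\Gamma$ is doubly transitive, since $\theta$ moves $0$ and the stabilizer of $0$ is transitive on $X$. Let $V$ be a minimal normal subgroup. By solvability, $V$ is an elementary abelian $p$-group. By primitivity it is transitive, and being abelian it is regular. In particular $n=p^a$ with $p$ odd.

Use the bijection $v\mapsto v(0)$ to transfer the group law of $V$ to an addition on $N$. Since $\Gamma$ normalizes $V$, it acts by affine maps of the $\F_p$-vector space $(N,+)$. The maps $x\mapsto cx$ fix $0$, so they are additive. Thus $N$ is a field with multiplicative group $X$, and the involution of $X$ is the element $-1$ of this field.

The map $\theta$ is affine and $\theta(0)=1$. We can therefore write
\[
 \theta(x)=1-x+\sum_{i=0}^{a-1}c_ix^{p^i}\qquad(c_i\in N).
\]
Substituting in \eqref{eq:inversion} gives
\[
 \sum_{i=0}^{a-1}c_ix^{p^i}+\sum_{j=0}^{a-1}c_jx^{1-p^j}=0\qquad(x\in X).
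\]
The homomorphisms $x\mapsto x^{p^i}$ from $X$ to $N^\times$ are pairwise distinct. None of them equals a map $x\mapsto x^{1-p^j}$, because
\[
 0<p^i+p^j-1\le\tfrac23n-1<n-1.
\]
By linear independence of characters, every $c_i$ is zero. Hence $\theta(x)=1-x$, and \eqref{eq:graph} is the classical example.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The plane of order $3$ is unique. For $n\ge7$, apply Proposition~\ref{prop:plane}. By the preceding proof, $N$ is a field and $\theta(x)=1-x$. The lines listed in the proposition are then those of the affine plane over this field.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
A plane of class I.4, or a plane coordinatized by a planar neofield, has a triangle such that the plane is $(P,\ell)$-transitive for each vertex $P$ and opposite side $\ell$. In a finite plane of order $n$, the three corresponding homology groups generate an abelian group of order $(n-1)^2$. This is the theorem of Kantor and Pankin~\cite{KP}; see also~\cite{GJ03}. By Theorem~\ref{thm:plane}, the plane is Desarguesian. It therefore does not have class I.4, and each of its coordinate rings is a field.
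\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK}
M. Appleby, S. T. Flammia, and G. S. Kopp, \emph{The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms}, arXiv:2609.39192 (2026).

\bibitem{Berggren}
J. L. Berggren, \emph{An algebraic characterization of finite symmetric tournaments}, Bull. Austral. Math. Soc. \textbf{6} (1972), 53--59.

\bibitem{DP}
P. Dembowski and F. Piper, \emph{Quasiregular collineation groups of finite projective planes}, Math. Z. \textbf{99} (1967), 53--75.

\bibitem{EM}
S. Eberhard and F. Manners, \emph{The apparent structure of dense Sidon sets}, arXiv:2107.05744.

\bibitem{FT}
W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem{GJsurvey}
D. Ghinelli and D. Jungnickel, \emph{Finite projective planes with a large abelian group}, in Surveys in Combinatorics 2003, Cambridge University Press, 2003.

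\bibitem{GJ03}
D. Ghinelli and D. Jungnickel, \emph{On finite projective planes in Lenz--Barlotti class at least I.3}, Adv. Geom., special issue (2003), S28--S48.

\bibitem{GJ07}
D. Ghinelli and D. Jungnickel, \emph{A non-existence result for finite projective planes in Lenz--Barlotti class I.4}, Combinatorica \textbf{27} (2007), 163--166.

\bibitem{Hughes}
D. R. Hughes, \emph{Planar division neo-rings}, Trans. Amer. Math. Soc. \textbf{80} (1955), 502--527.

\bibitem{Kantor}
W. M. Kantor, \emph{Projective planes of type I-4}, Geom. Dedicata \textbf{3} (1974), 335--346.

\bibitem{KP}
W. M. Kantor and M. D. Pankin, \emph{Commutativity in finite planes of type I-4}, Arch. Math. \textbf{23} (1972), 544--547.

\bibitem{LS}
J. J. Low and B. Schmidt, \emph{Projective planes with abelian collineation groups of type (F) are Desarguesian}, arXiv:2611.20974 (2026).

\bibitem{Paige}
L. J. Paige, \emph{Neofields}, Duke Math. J. \textbf{16} (1949), 39--60.

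\end{thebibliography}

\end{document}
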